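\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=3pt,topsep=5pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\perpA}{{}^{\perp}A}
\newcommand{\len}{\ell_R\,}

\begin{document}
\title[The Auslander--Reiten conjecture for Igusa--Todorov algebras: a short proof]
{A short proof of the Auslander--Reiten conjecture for Igusa--Todorov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

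\begin{abstract}
Let $A$ be an Igusa--Todorov Artin algebra whose witness has $t$ nonprojective indecomposable summands up to isomorphism. Zhang and Zhou proved that a finitely generated module $M$ is projective once $\Ext_A^q(M,A)$ vanishes for all $q>0$ and $\Ext_A^q(M,M)$ vanishes for $1\leq q\leq 2t+1$. We deduce their theorem directly from dimension shifting and one linear dependence. As applications of the argument, we show that finitely many of the groups $\Ext_A^q(M,A)$ suffice, and that in the original statement $2t+1$ can be lowered to $2t$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Artinian ring and $A$ an Artin $R$-algebra. By a module we mean a finitely generated left $A$-module. We denote by $\add V$ the class of direct summands of finite powers of a module $V$, and by $\perpA$ the class of modules $M$ with $\Ext_A^q(M,A)=0$ for all $q>0$. The algebra $A$ satisfies the Auslander--Reiten conjecture (ARC) \cite{AR} if
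\[
M\in\perpA\ \text{ and }\ \Ext_A^q(M,M)=0\ \text{ for all }q>0
\quad\Longrightarrow\quad M\text{ is projective}.
\]

Auslander and Reiten \cite{AR} settled the cases of finite representation type and of radical square zero. Among algebras with radical cube zero, Hoshino \cite{Hoshino} treated the symmetric ones, Xu \cite{Xu} the local ones, and Zhang and Zhou \cite{ZZcube} the split finite-dimensional ones. Xia \cite{Xia} recently gave a sufficient condition in terms of recurring summands of syzygies. A counterexample to the general statement has been announced by OpenAI \cite{OpenAI}.

Building on work of Igusa and Todorov \cite{IT} on the finitistic dimension, Wei \cite{Wei} singled out the algebras for which every $n$th syzygy is the cokernel of a monomorphism in $\add V$, for a fixed integer $n$ and a fixed module $V$, called a witness (see Definition~\ref{def:IT}). Let $t(V)$ count the nonprojective indecomposable summands of $V$ up to isomorphism. Our purpose is to give a short proof of the following theorem of Zhang and Zhou \cite[Theorem~3.2]{ZZ}.

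\vskip 5pt
\noindent\textbf{Theorem I} (Zhang--Zhou; see Theorem~\ref{thm:main}). \emph{Suppose that $A$ is $n$-Igusa--Todorov with witness $V$, and let $t=t(V)$. A module $M\in\perpA$ is projective whenever
\[
\Ext_A^q(M,M)=0\quad(1\leq q\leq 2t+1).
\]
In particular, ARC holds for $A$.}
\vskip 5pt

As shown in \cite[Section~4]{ZZ}, this covers the algebras of representation dimension at most three and all Artin algebras with radical cube zero.

The only earlier proof we know is the original one. It sorts $2t+1$ consecutive syzygies of $M$ into two classes, according to whether a certain pullback of the projective cover sequence splits, and bounds each class by $t$. One bound comes from a lifting lemma, the absence of projective summands in the syzygies, and orthogonality in the stable category. The other comes from the rank of a triangular matrix.

Our proof needs no such sorting. To a witness presentation $0\to K_i\to L_i\to\Omega^iM\to0$ we attach the function
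\[
\delta_i(q)=\len\Ext_A^q(M,L_i)-\len\Ext_A^q(M,K_i),
\]
where $\ell_R$ is length over $R$. If $\delta_i$ vanishes at $i+1$, the presentation splits. If it vanishes at $i$ as well, $M$ is projective. Now take $t+1$ indices in steps of two. The functions lie in a space of dimension at most $t$, so some $\delta_i$ is a linear combination of its predecessors, and these all vanish at $i$ and $i+1$.

The idea of bounding the rank of a family of differences of Ext lengths by $t$ is due to Zhang and Zhou \cite[Proposition~3.1]{ZZ}; see also \cite[Lemma~3.8]{ZZcube}. Related older ideas are the rank argument of \cite{IT} and the linear independence of the indices of the summands of a rigid object, proved by Dehy and Keller \cite{DK}. The new points are to put $K_i$ and $L_i$ in the \emph{second} argument of Ext and to use every other syzygy. This removes the pullbacks, the stable category, the analysis of summands of syzygies, and one of the two counts. No result of \cite{ZZ} is used.

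It is pointed out in \cite[Introduction]{ZZ} that the test given there requires $\Ext_A^q(M,A)$ to vanish in all positive degrees. Our argument involves only finitely many degrees.

\vskip 5pt
\noindent\textbf{Theorem II} (see Proposition~\ref{prop:finite}). \emph{In Theorem~I, the condition $M\in\perpA$ can be weakened to $\Ext_A^q(M,A)=0$ for $1\leq q\leq n+2t+2$.}
\vskip 5pt

The best bound for the self-extensions is not determined in \cite{ZZ}. We obtain it by using the linear dependence twice.

\vskip 5pt
\noindent\textbf{Theorem III} (see Proposition~\ref{prop:sharp} and Example~\ref{ex:cycle}). \emph{In Theorem~I, the number $2t+1$ can be replaced by $2t$. For no $t\geq1$ can it be replaced by $2t-1$.}
\vskip 5pt

Section~\ref{sec:prelim} contains Wei's definition and the dimension shifting formulas. Theorem~I is proved in Section~\ref{sec:main}, and Theorems~II and~III in Section~\ref{sec:app}.

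Throughout, $\Omega Y$ is the kernel of a projective cover of $Y$, and $\Omega^0Y=Y$. All Ext groups are $R$-modules of finite length, and all maps between them are $R$-linear.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix terminology and record the standard formulas that the proof needs. The following notion is due to Wei \cite{Wei}.

\begin{defn}\label{def:IT}
For $n\geq0$, we say that $A$ is \emph{$n$-Igusa--Todorov with witness $V$} if for each module $Y$ there are $K,L\in\add V$ and an exact sequence
\[
0\longrightarrow K\longrightarrow L\longrightarrow\Omega^nY\longrightarrow0.
\]
\end{defn}

Given a module $M$, we abbreviate
\[
X_i=\Omega^iM,\qquad E^q=\Ext_A^q(M,-).
\]
Thus $\Ext_A^1(X_i,-)\simeq E^{i+1}$ for all $i\geq0$. Shifting in the second variable gives the next lemma.

\begin{lem}\label{lem:shift}
Let $q\geq1$, and assume that $\Ext_A^r(M,A)=0$ for $1\leq r\leq q$. Then
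\[
E^q(X_i)\simeq\Ext_A^{q-i}(M,M)\quad(0\leq i<q),
\qquad
E^q(X_q)\simeq\Ext_A^1(M,\Omega M).
\]
\end{lem}

\begin{proof}
The functors $E^1,\ldots,E^q$ vanish on projective modules. Hence the projective cover sequence $0\to X_j\to P\to X_{j-1}\to0$ gives $E^r(X_j)\simeq E^{r-1}(X_{j-1})$ for $2\leq r\leq q$ and $j\geq1$. Apply this $i$ times for the first formula and $q-1$ times for the second.
\end{proof}

\section{The self-extension test}\label{sec:main}

In this section, we prove Theorem~I. From now on $A$ is $n$-Igusa--Todorov with witness $V$, and $t=t(V)$. Given a module $M$, for each $i>n$ we apply Definition~\ref{def:IT} to $Y=X_{i-n}$ and fix an exact sequence
\[
\eta_i\colon\quad 0\longrightarrow K_i\longrightarrow L_i\longrightarrow X_i\longrightarrow0,
\qquad K_i,L_i\in\add V.
\]
Put
\[
\delta_i(q)=\len E^q(L_i)-\len E^q(K_i)\qquad(q\geq1).
\]

\begin{prop}\label{prop:delta}
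Let $M\in\perpA$ and $N\geq1$, and assume that $\Ext_A^q(M,M)=0$ for $1\leq q\leq N$.
\begin{enumerate}
\item Every set $S$ of $t+1$ integers greater than $n$ contains an index $i$ such that $\delta_i$ lies in the $\mathbb Q$-span of $\{\delta_j\mid j\in S,\ j<i\}$.
\item If $2\leq q-j\leq N$, then $\delta_j(q)=0$.
\item If $\delta_i(i+1)=0$, then $\eta_i$ splits.
\item If $\eta_i$ splits and $\delta_i(i)=0$, then $M$ is projective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A module in $\add V$ is a direct sum of a projective module and copies of the nonprojective indecomposable summands $U_1,\ldots,U_t$ of $V$. As each $E^q$ with $q\geq1$ vanishes on projectives, every $\delta_j$ lies in the span of the $t$ functions $q\mapsto\len E^q(U_a)$. So there is a nontrivial linear relation among the $\delta_j$ with $j\in S$. Take for $i$ the largest index with a nonzero coefficient.

(2) The outer terms of the exact sequence
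\[
E^{q-1}(X_j)\longrightarrow E^q(K_j)\longrightarrow E^q(L_j)\longrightarrow E^q(X_j)
\]
are $\Ext_A^{q-j-1}(M,M)=0$ and $\Ext_A^{q-j}(M,M)=0$, by Lemma~\ref{lem:shift}.

(3) Since $\Ext_A^1(X_i,-)\simeq E^{i+1}$, applying $\Hom_A(X_i,-)$ to $\eta_i$ gives an exact sequence
\[
\Hom_A(X_i,L_i)\to\Hom_A(X_i,X_i)\to E^{i+1}(K_i)\xrightarrow{\ f\ }E^{i+1}(L_i)\to E^{i+1}(X_i).
\]
The last term is $\Ext_A^1(M,M)=0$ by Lemma~\ref{lem:shift}. Thus $f$ is a surjection between modules of the same finite length, and is therefore injective. Hence the identity of $X_i$ lifts to $L_i$.

(4) We have $L_i\simeq K_i\oplus X_i$, so Lemma~\ref{lem:shift} gives
\[
0=\delta_i(i)=\len E^i(X_i)=\len\Ext_A^1(M,\Omega M).
\]
Hence the projective cover of $M$ splits.
\end{proof}

The theorem of Zhang and Zhou follows by choosing indices in steps of two.

\begin{thm}\label{thm:main}
Every $M\in\perpA$ with $\Ext_A^q(M,M)=0$ for $1\leq q\leq2t+1$ is projective. In particular, ARC holds for $A$.
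\end{thm}

\begin{proof}
Use Proposition~\ref{prop:delta} with $N=2t+1$, and let $i$ be the index given by (1) for
\[
S=\{n+1,\ n+3,\ \ldots,\ n+2t+1\}.
\]
Each $j<i$ in $S$ satisfies $2\leq i-j\leq2t$, so $\delta_j(i)=\delta_j(i+1)=0$ by (2). Therefore $\delta_i(i)=\delta_i(i+1)=0$, and $M$ is projective by (3) and (4).
\end{proof}

\section{Applications}\label{sec:app}

In this section, we draw two refinements from the same argument, keeping the notation of Section~\ref{sec:main}.

\subsection{A test with finitely many Ext groups}

The first refinement only requires keeping track of degrees.

\begin{prop}\label{prop:finite}
If $\Ext_A^q(M,A)=0$ for $1\leq q\leq n+2t+2$ and $\Ext_A^q(M,M)=0$ for $1\leq q\leq2t+1$, then $M$ is projective.
\end{prop}

\begin{proof}
Put $b=n+2t+2$ and restrict the functions $\delta_j$ to $\{1,\ldots,b\}$. For $q$ in this set, $E^q$ vanishes on projectives and Lemma~\ref{lem:shift} applies. The proof of Proposition~\ref{prop:delta} therefore gives (1) for the restricted functions, (2) for $q\leq b$, and (3) and (4) for $i+1\leq b$. The proof of Theorem~\ref{thm:main} uses only these cases, since $\max S=b-1$.
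\end{proof}

\subsection{The optimal bound}

In the proof of Theorem~\ref{thm:main}, the group $\Ext_A^{2t+1}(M,M)$ serves only to split $\eta_i$ when $i=\max S$. We can do without it by letting $S$ end at a sequence that is already known to split.

\begin{prop}\label{prop:sharp}
Every $M\in\perpA$ with $\Ext_A^q(M,M)=0$ for $1\leq q\leq2t$ is projective.
\end{prop}

\begin{proof}
If $t=0$, take any $i>n$. As $K_i$ and $L_i$ are projective, the long exact sequence of $\eta_i$ gives $E^i(X_i)=0$. So $\Ext_A^1(M,\Omega M)=0$ by Lemma~\ref{lem:shift}, and $M$ is projective.

Let $t\geq1$, and use Proposition~\ref{prop:delta} with $N=2t$. First apply (1) to a set of $t+1$ consecutive integers greater than $n+2t$, and call the resulting index $e$. Each $j<e$ in this set satisfies $2\leq e+1-j\leq t+1\leq N$. Hence $\delta_e(e+1)=0$ by (2), and $\eta_e$ splits by (3).

Next apply (1) to $S=\{e-2t,\ e-2t+2,\ \ldots,\ e\}$, and call the resulting index $i$. Each $j<i$ in $S$ satisfies $2\leq i-j\leq N$, so $\delta_i(i)=0$ by (2). By (4), it remains to see that $\eta_i$ splits. This is known if $i=e$. If $i<e$, each $j<i$ in $S$ satisfies $3\leq i+1-j\leq N-1$. Then $\delta_i(i+1)=0$ by (2), and (3) applies.
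\end{proof}

We close by showing that $2t$ cannot be lowered. The algebras below were used in \cite[Example~4.5]{ZZcube} to give a lower bound in terms of the number of simple modules. What we add is that half of the simple modules, together with $A$, already form a witness.

\begin{exm}\label{ex:cycle}
Let $t\geq1$, and let $A$ be the path algebra over a field of an oriented cycle with $2t$ vertices, modulo all paths of length two. This is a self-injective Nakayama algebra, so every module lies in $\perpA$. Its indecomposable modules are the simple modules $S_a$ and their projective covers $P_a$, indexed by $a\in\mathbb Z/2t\mathbb Z$ so that there are nonsplit exact sequences
\begin{equation}\label{eq:cycle}
0\longrightarrow S_{a+1}\longrightarrow P_a\longrightarrow S_a\longrightarrow0.
\end{equation}
Put $V=A\oplus S_0\oplus S_2\oplus\cdots\oplus S_{2t-2}$, so that $t(V)=t$. The only indecomposable modules outside $\add V$ are the $S_a$ with $a$ odd, and for these \eqref{eq:cycle} is a presentation in $\add V$. Hence $A$ is $n$-Igusa--Todorov with witness $V$ for every $n\geq0$.

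By \eqref{eq:cycle}, the minimal projective resolution of $S_0$ has $P_q$ in degree $q$. Thus
\[
\Ext_A^q(S_0,S_0)\simeq\Hom_A(P_q,S_0)=0\qquad(1\leq q\leq2t-1),
\]
although $S_0$ is not projective.
\end{exm}

\begin{thebibliography}{99}

\bibitem{AR}
M. Auslander and I. Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

\bibitem{DK}
R. Dehy and B. Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. IMRN (2008); arXiv:0709.0882.

\bibitem{Hoshino}
M. Hoshino, \emph{Modules without self-extensions and Nakayama's conjecture}, Arch. Math. (Basel) \textbf{43} (1984), 493--500.

\bibitem{IT}
K. Igusa and G. Todorov, \emph{On the finitistic global dimension conjecture for Artin algebras}, in: Representations of Algebras and Related Topics, Fields Inst. Commun. \textbf{45}, Amer. Math. Soc., 2005, 201--204.

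\bibitem{OpenAI}
OpenAI, \emph{An explicit counterexample to the Auslander--Reiten conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Wei}
J. Wei, \emph{Finitistic dimension and Igusa--Todorov algebras}, Adv. Math. \textbf{222} (2009), 2215--2226.

\bibitem{Xia}
W. Xia, \emph{Global obstruction property and its applications}, arXiv:2610.12583, 2026.

\bibitem{Xu}
D. Xu, \emph{A note on the Auslander--Reiten conjecture}, Acta Math. Sin. (Engl. Ser.) \textbf{29} (2013), 1993--1996.

\bibitem{ZZcube}
X. Zhang and P. Zhou, \emph{The Auslander--Reiten conjecture for algebras with radical cube zero}, arXiv:2609.08679, 2026.

\bibitem{ZZ}
X. Zhang and P. Zhou, \emph{The Auslander--Reiten conjecture for Igusa--Todorov algebras}, arXiv:2609.14453, 2026.

\end{thebibliography}

\end{document}
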